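\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tp}{\,{}^t}

\begin{document}

\title[An elementary proof of two formulas for the Siegel series]
{An elementary proof of the reformulation and the inductive formula of the Siegel series}
\author{Claude}
\date{Autonomous unpublished manuscript}

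\begin{abstract}
In this paper, we will give a short proof of the two main theorems of Cho and Yamauchi on the Siegel series: its expression as a weighted count of lattices, and its inductive formula with respect to the Gross-Keating invariant. The argument is the same over every $p$-adic field. It uses neither smooth integral models nor the explicit formula of Ikeda and Katsurada.

The inductive formula was originally conditional on a conjecture about quadratic lattices. Our proof is unconditional. In addition, we will prove that conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{On the Siegel series}
Let $\oo$ be the ring of integers of a finite extension of $\mathbb{Q}_p$, where $p$ is any prime. Let $\pi$ be a uniformizer and put $f=\#(\oo/\pi\oo)$. Let $L$ be a nondegenerate integral quadratic $\oo$-lattice of rank $n\geq 1$. Its Siegel series $\cF_L(X)$ is the polynomial whose value at $X=f^{-k}$, for $k\geq n$, is the local density of representations of $L$ by the sum $H_k$ of $k$ hyperbolic planes. These polynomials are the local factors of the Fourier coefficients of Siegel-Eisenstein series.

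Katsurada \cite{Kat} computed $\cF_L(X)$ over $\mathbb{Z}_p$. Ikeda and Katsurada \cite{IK2} did so over every $\oo$, in terms of a refinement of the Gross-Keating invariant $\GK(L)$. Cho and Yamauchi \cite{CY} then expressed $\cF_L(X)$ as a weighted count of lattices. From this they derived an inductive formula, which for anisotropic ternary lattices mirrors the recursion of Gross and Keating \cite{GK} for intersection multiplicities. See \cite{LZ} and \cite{CK} for later uses of their work. Our purpose is to prove their two formulas directly from the definitions. We do not revisit the geometric applications in \cite{CY}.

\subsection{The reformulation and the inductive formula}
Let $L'$ be an integral lattice, and let $a=a(L')$ be the dimension of the quadratic space $L'/\pi L'$ modulo its radical. Put $\chi(L')=0$ if $a$ is odd. If $a$ is even, put $\chi(L')=1$ when this quotient is split (in particular when $a=0$), and $\chi(L')=-1$ otherwise. We call the pair $(a,\chi)$ the \emph{type} of $L'$. As in \cite{CY}, we write it as $a^{\pm}$ and write $\chi=\chi(a^{\pm})$.

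Let $\mathcal{S}_{(L,a^{\pm},b)}$ be the set of integral lattices $L'\supseteq L$ of type $a^{\pm}$ such that $L'/L$ has length $b$. Write $\GK(L)=(a_1,\dots,a_n)$, let $|\GK(L)|$ be the sum of the $a_i$, and let $n_0$ be the number of $a_i$ equal to $0$.

\begin{Thm}[{\cite[Theorem 1.1]{CY}}; see Theorem \ref{thmcount} and Proposition \ref{propgk}]\label{main1}
With the sum taken over all $b$ and all types $a^{\pm}$ in the indicated range,
\begin{multline*}
\cF_L(X)=(1-X)\sum_{\substack{0\leq b\leq |\GK(L)|/2\\ n_0\leq a\leq n}}
\#\mathcal{S}_{(L,a^{\pm},b)}\cdot f^{b(n+1)}X^{2b}\\
\times\bigl(1+\chi(a^{\pm})f^{n-a/2}X\bigr)\prod_{1\leq i<n-a/2}(1-f^{2i}X^2).
\end{multline*}
\end{Thm}

Next, choose an optimal basis $(e_1,\dots,e_n)$ of $L$ (Definition \ref{defgk}). Let $d$ be the number of $a_i$ equal to $a_n$, and put
\begin{equation}\label{eqMN}
M=\oo e_1\oplus\dots\oplus\oo e_{n-d},\qquad
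N=\oo e_{n-d+1}\oplus\dots\oplus\oo e_n,\qquad
L^{(d,n)}=M\oplus\pi^{-1}N.
\end{equation}
The lattice $M$ is called $L_0^{(d,n)}$ in \cite{CY}. Let $\cG_{L,d,m}$ be the set of lattices $L'$ between $L$ and $L^{(d,n)}$ such that $L'/L$ has length $m$. By convention, the Siegel series of the zero lattice is $1$ and that of a non-integral lattice is $0$.

\begin{Thm}[{cf. \cite[Theorem 1.2]{CY}}; see Theorem \ref{thmind} and Proposition \ref{propgk}]\label{main2}
Suppose that $a_n\geq 1$, and put $c_m=(-1)^{m-1}f^{m(m-1)/2}$. Then
\begin{multline*}
\cF_L(X)=\sum_{m=1}^{d}c_m\, f^{(n+1)m}X^{2m}\sum_{L'\in\cG_{L,d,m}}\cF_{L'}(X)\\
+(1-X)(1-f^dX)^{-1}\Bigl(\prod_{i=1}^{d}(1-f^{2i}X^2)\Bigr)\cF_{M}(f^dX).
\end{multline*}
Moreover $\GK(M)=(a_1,\dots,a_{n-d})$, and every integral $L'\in\cG_{L,d,m}$ with $m\geq1$ satisfies $\GK(L)\succ\GK(L')$ and $|\GK(L')|=|\GK(L)|-2m$.
\end{Thm}

This contains the statement of \cite{CY}. There $L^{(d,n)}$ is required to be integral, which forces $a_n\geq 1$. For $p=2$ the basis is required to be reduced, and reduced bases are optimal \cite[Corollary 5.1]{IK1}. Finally, that paper assumes its Conjecture 4.4, which it verifies for odd $p$ and for anisotropic $\mathbb{Z}_2$-lattices. We do not need the conjecture, but we will prove it in Proposition \ref{propconj}.

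\subsection{The comparison with earlier proofs}
In \cite{CY}, Theorem \ref{main1} is obtained from the smoothness of the scheme of primitive embeddings, a comparison of volume forms, and Kitaoka's count of embeddings over a finite field \cite[Section 5.6]{Kit}. Theorem \ref{main2} is then obtained from a recursion for the numbers $\#\mathcal{S}_{(L,a^{\pm},b)}$, where the conjecture enters, together with the following statement:
\begin{equation}\label{eqkey}
\textit{all complements of $N$ in $L$ have the same Siegel series.}
\end{equation}
The difficulty in (\ref{eqkey}) is dyadic: for $p=2$ the complements need not be isometric \cite[Remark 0.2]{IK1}. Cho and Yamauchi deduce it from the main theorem of \cite{IK2}. That theorem rests on the reduction theory of \cite{IK1} and on the functional equation of the Siegel series.

Our proof has two ingredients.
\begin{enumerate}
\item A linear change of variables removes one vector from $L$ and one hyperbolic plane from $H_k$ (Lemma \ref{lemelim}). This one identity replaces the smoothness theorem, the count over a finite field, and the recursion for $\#\mathcal{S}_{(L,a^{\pm},b)}$.
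\item The density of a complement is a finite exponential sum over symmetric matrices $R$. The terms with $R$ small do not depend on the complement, and the remaining terms cancel (Proposition \ref{propkey}). This proves (\ref{eqkey}), using nothing about the Gross-Keating invariant beyond its definition.
\end{enumerate}

Several of the ideas are old. Sorting representations by their saturation is due to Kitaoka \cite[Lemma 3]{K83}, and our proof of Theorem \ref{main1} keeps that step, as does \cite{CY}. Induction through partially primitive densities is the method of Katsurada \cite[Section 2]{Kat}, whose results already give Theorem \ref{main2} for odd $p$, as noted in \cite{CY}. For related formulas that split off an orthogonal summand of rank one, see \cite[Lemma 3.3.3]{LZ} and \cite[Section 1.6]{HLSYZ}. Lemma \ref{lemelim} is a version of this method for a splitting that need not be orthogonal; the complements appearing in it also occur in \cite{IK2} and \cite{CY}. The exponential sum goes back to Siegel, and our cancellation is an instance of $p$-adic stationary phase. Lemma \ref{lemopt} is close to \cite[Lemma 1.4]{IK1}, and its weight function is a norm in the sense of \cite{GI}. The main new point is the direct proof of (\ref{eqkey}).

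\subsection{Organizations}
Section \ref{secnot} fixes the notations. Section \ref{secld} treats local densities and proves the lattice count. Section \ref{secind} proves the inductive formula. The accompanying assertions about Gross-Keating invariants are known from \cite{IK1}. For completeness, we will give short proofs of them in Section \ref{secgk}, on which the earlier sections do not depend.

\section{Notations}\label{secnot}
\begin{itemize}
\item $F$ is the fraction field of $\oo$, and $\ord$ is its valuation, with $\ord(\pi)=1$ and $\ord(0)=\infty$.

\item A \emph{lattice} is a free $\oo$-module $L$ of finite rank with a quadratic form $q$ on $FL=L\otimes_\oo F$. We put $(u,v)=q(u+v)-q(u)-q(v)$. The lattice is \emph{integral} if $q(L)\subseteq\oo$. We write $[L':L]$ for the length of $L'/L$.

\item $Q(L)$ is the $\oo$-module of all quadratic forms $L\to\oo$. It is free of rank $n(n+1)/2$ if $L$ has rank $n$. Congruences of forms modulo $\pi^r$ are taken in $Q(L)$.

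\item For $L$ integral, $\bar L=L/\pi L$ carries the reduction $\bar q$ of $q$. Its \emph{radical} $\Rad\bar L$ is the subspace of vectors $v$ with $\bar q(v)=0$ and $(v,\bar L)=0$.

\item $H_k=\oo^k\oplus\oo^k$, with the form $q_k(\xi,\eta)=\sum_i\xi_i\eta_i$.

\item A vector of $L$ is \emph{primitive} if it is not in $\pi L$. A linear map $\phi:L\to H_k$ is \emph{primitive on} a direct summand $N$ of $L$ if the induced map $\bar N\to\bar H_k$ is injective.

\item A free $\oo$-module of finite rank carries the Haar measure of total volume $1$.

\item For a sequence $\underline{a}=(a_1,\dots,a_n)$, put $|\underline a|=\sum_i a_i$ and $\underline a^{(m)}=(a_1,\dots,a_m)$. The lexicographic order is written $\succeq$.
\end{itemize}

\begin{Def}[\cite{GK}, \cite{IK1}]\label{defgk}
Let $L$ be integral and nondegenerate. A sequence of integers $0\leq a_1\leq\dots\leq a_n$ is \emph{admissible} for a basis $(e_1,\dots,e_n)$ of $L$ if
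\[
\ord q(e_i)\geq a_i\quad\text{and}\quad 2\ord(e_i,e_j)\geq a_i+a_j\qquad\text{for all } i,j.
\]
The \emph{Gross-Keating invariant} $\GK(L)$ is the lexicographically largest sequence admissible for some basis. A basis for which $\GK(L)$ is admissible is \emph{optimal}.
\end{Def}

\section{Local densities}\label{secld}
In this section $L$ is an integral lattice of rank $n\leq k$, and $X=f^{-k}$. We allow $L$ to be degenerate until Section \ref{subseccount}.

\begin{Def}\label{defld}
For $r\geq1$ and a direct summand $N$ of $L$, put
\[
\alpha_r(L,N;k)=f^{rn(n+1)/2}\vol\bigl\{\phi\in\Hom(L,H_k)\ :\ q_k\circ\phi\equiv q \bmod \pi^r,\ \phi\text{ is primitive on }N\bigr\},
\]
and $\alpha_r(L;k)=\alpha_r(L,0;k)$. For nondegenerate $L$, the \emph{Siegel series} is defined by
\[
\cF_L(f^{-k})=\lim_{r\to\infty}\alpha_r(L;k)\qquad\text{for all }k\geq n.
\]
\end{Def}

This is the normalization of \cite[Lemma 3.2 and Definition 3.15]{CY}. Theorem \ref{thmcount} will show that the limit exists and is a polynomial in $f^{-k}$.

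\subsection{Elimination of one vector}

\begin{Lem}\label{lemelim}
Let $L=M\oplus\oo e$, and put $M_x=\{u+x(u)e: u\in M\}$ for $x\in\Hom(M,\oo)$. Let $N$ be a direct summand of $L$ containing $e$, such that $N=\oo e$ or $(N,e)\subseteq\pi\oo$. Then
\[
\alpha_r(L,N;k)=\gamma\int\alpha_r(M_x,N\cap M_x;k-1)\,dx,\qquad
\gamma=\begin{cases}(1-X)(1+fX)&\text{if } q(e)\in\pi\oo;\\ 1-X&\text{otherwise.}\end{cases}
\]
\end{Lem}

\begin{proof}
The vector $z=\phi(e)=(\xi,\eta)$ must be primitive with $q_k(z)\equiv q(e)$ modulo $\pi^r$. For fixed primitive $\xi$, the value $q_k(z)$ is uniformly distributed in $\oo$, so these $z$ have volume $(1-X)f^{-r}$. For fixed primitive $\eta$ and $\xi\in\pi\oo^k$, it is uniformly distributed in $\pi\oo$. This adds $X(1-X)f^{1-r}$ if $q(e)\in\pi\oo$, and nothing otherwise. Hence the permitted $z$ have volume $\gamma f^{-r}$.

Fix such a $z$. One of its coordinates is a unit, so $(z,z')=1$ for a unit multiple $z'$ of a standard basis vector. Since $q_k(z')=0$, the plane $\oo z\oplus\oo z'$ is unimodular. Thus $H_k=(\oo z\oplus\oo z')\perp H'$, where $H'\cong z'^{\perp}/\oo z'\cong H_{k-1}$. For $u\in M$ write
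\[
\phi(u)=-x(u)z+y(u)z'+\phi'(u),\qquad x,y\in\Hom(M,\oo),\quad \phi'\in\Hom(M,H').
\]
Fix $x$ too, and regard $y$ and $\phi'$ as maps on $M_x\cong M$. For $v\in M_x$ and $c\in\oo$ we have
\[
\phi(v+ce)=cz+y(v)z'+\phi'(v),\qquad
q_k(\phi(v+ce))=q_{k-1}(\phi'(v))+c\,y(v)+c^2q_k(z).
\]
So $q_k\circ\phi\equiv q$ if and only if $y\equiv(\,\cdot\,,e)$ and $q_{k-1}\circ\phi'\equiv q$ on $M_x$. The condition on $y$ has volume $f^{-r(n-1)}$. It implies that $y$ vanishes modulo $\pi$ on $N\cap M_x$, so that $\phi$ is primitive on $N=(N\cap M_x)\oplus\oo e$ exactly when $\phi'$ is primitive on $N\cap M_x$. The lemma follows, since $n(n+1)/2=1+(n-1)+n(n-1)/2$.
\end{proof}

\subsection{A formula of the primitive local density}
Put $\nu(L)=n-a(L)/2$ and
\[
P_L(X)=(1-X)\bigl(1+\chi(L)f^{\nu(L)}X\bigr)\prod_{1\leq i<\nu(L)}(1-f^{2i}X^2)\quad\text{if } L\neq0,\qquad P_0(X)=1.
\]
Directly from this definition, for an integral lattice $K$,
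\begin{equation}\label{eqP}
P_L(X)=(1-X)(1+fX)P_K(fX)\qquad\text{if }\chi(K)=\chi(L)\text{ and }\nu(K)=\nu(L)-1.
\end{equation}

\begin{Prop}\label{propprim}
For every $r\geq 1$ we have $\alpha_r(L,L;k)=P_L(X)$.
\end{Prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $\Rad\bar L\neq0$, let $e$ lift a nonzero vector of the radical, and apply Lemma \ref{lemelim} with $N=L$. Every $M_x$ has rank $n-1$ and the same type as $L$, so (\ref{eqP}) gives the result.

Now let $\Rad\bar L=0$. A map $\bar L\to\bar H_k$ preserving the forms has its kernel in the radical. So primitivity is automatic, and we may apply Lemma \ref{lemelim} with $N=\oo e$ for any primitive $e$.

If $\bar L$ is anisotropic, then $n\leq2$ and every $\bar M_x$ is anisotropic. The lemma gives $1-X$ for $n=1$ and $(1-X)(1-fX)$ for $n=2$, as required.

If $\bar L$ is isotropic, Hensel's lemma gives a primitive $e$ with $q(e)=0$. The map $\lambda=(\,\cdot\,,e):M\to\oo$ is then surjective; let $K$ be its kernel. The form on $M_x\cong M$ is $q|_M+x\lambda$, and $x\mapsto x\lambda$ identifies $\Hom(M,\oo)$ with the kernel of the restriction $Q(M)\to Q(K)$. Hence, for $\phi':M\to H_{k-1}$, the set of $x$ with $q_{k-1}\circ\phi'\equiv q|_M+x\lambda$ has volume $f^{-r(n-1)}$ if $q_{k-1}\circ\phi'\equiv q$ on $K$, and is empty otherwise. The integral in the lemma is therefore $\alpha_r(K;k-1)$. Since $\bar L\cong\bar H_1\perp\bar K$, we have $\Rad\bar K=0$, so this equals $P_K(fX)$ by induction. Again (\ref{eqP}) applies.
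\end{proof}

\subsection{Reformulation of the local density}\label{subseccount}
From now on $L$ is nondegenerate. Let $\delta$ be the order of the determinant of $(\,\cdot\,,\cdot\,)$ in a basis of $L$.

\begin{Thm}\label{thmcount}
For a direct summand $N$ of $L$ and $r>\delta$, we have
\begin{equation}\label{eqcountN}
\alpha_r(L,N;k)=\sum_{\substack{L'\supseteq L\ \mathrm{integral}\\ L'\cap FN=N}}(f^{n+1}X^2)^{[L':L]}P_{L'}(X),
\end{equation}
a finite sum over lattices $L'$ in $FL$. In particular,
\begin{equation}\label{eqcount}
\cF_L(X)=\sum_{L'\supseteq L\ \mathrm{integral}}(f^{n+1}X^2)^{[L':L]}P_{L'}(X).
\end{equation}
\end{Thm}

\begin{proof}
All forms in $\Omega=q+\pi^rQ(L)$ have determinant of order $\delta$. If one of them is integral on $L'\supseteq L$ and $b=[L':L]$, then $2b\leq\delta<r$. So there are finitely many such $L'$. For each of them $\pi^bL'\subseteq L$, whence $\pi^rQ(L)\subseteq\pi Q(L')$. Thus all forms in $\Omega$ are integral on $L'$ and have the same reduction on $\bar L'$.

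A map $\phi:L\to H_k$ with $q_k\circ\phi\in\Omega$ is injective. Extend it to $FL$. Then $L'=\phi^{-1}(H_k)$ is the unique lattice containing $L$ that $\phi$ maps primitively into $H_k$. Moreover, $\phi$ is primitive on $N$ if and only if $L'\cap FN=N$.

Fix $L'$. Divide $\Omega$ into cosets of $\pi^{r}Q(L')$ and apply Proposition \ref{propprim} to each coset. The maps belonging to $L'$ then have volume $P_{L'}(X)\vol(\Omega)$, where volumes are taken in $\Hom(L',H_k)$ and $Q(L')$. By elementary divisors, these two modules have indices $f^{2kb}$ and $f^{(n+1)b}$ in $\Hom(L,H_k)$ and $Q(L)$. Hence the volume of these maps in $\Hom(L,H_k)$ is
\[
f^{-2kb}\cdot P_{L'}(X)\cdot f^{(n+1)b}f^{-rn(n+1)/2}.
\]
Summing over $L'$ gives (\ref{eqcountN}), and $N=0$ gives (\ref{eqcount}).
\end{proof}

Collecting the terms of (\ref{eqcount}) by index and type gives the formula of Theorem \ref{main1}. That no terms occur outside the range displayed there will be checked in Proposition \ref{propgk}.

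\section{The inductive formula of the Siegel series}\label{secind}
In this section $(e_1,\dots,e_n)$ is an optimal basis of $L$, and $\GK(L)=(a_1,\dots,a_n)$.

\subsection{On optimal bases}
Define the \emph{weight} of $v=\sum_i v_ie_i\in FL$ by
\[
w(v)=\min_i\,(2\ord v_i+a_i).
\]
Expanding in the basis gives, for all $u,v\in FL$,
\begin{equation}\label{eqw}
\ord q(v)\geq w(v),\qquad 2\ord(u,v)\geq w(u)+w(v).
\end{equation}
Optimality prevents these inequalities from all being strict at one vector.

\begin{Lem}\label{lemopt}
Suppose that $l=n$ or $a_l<a_{l+1}$. For every nonzero $v\in Fe_1+\dots+Fe_l$, either $\ord q(v)=w(v)$, or $2\ord(v,e_i)=w(v)+a_i$ for some $i\leq l$. In particular, $Fe_1+\dots+Fe_l$ is nondegenerate.
\end{Lem}

\begin{proof}
Suppose that $\ord q(v)>w(v)$ and $2\ord(v,e_i)>w(v)+a_i$ for all $i\leq l$. By (\ref{eqw}), this remains true after deleting the coordinates of $v$ with $2\ord v_i+a_i>w(v)$. It also remains true after rescaling $v$ to be primitive in $L$. Then some $v_j$ with $j\leq l$ is a unit, and $w(v)=a_j$. After permuting the basis vectors of weight $a_j$, we may assume that $e_j$ is the last of them.

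Replace $e_j$ by $v$. We have $\ord q(v)\geq a_j+1$, and $2\ord(v,e_i)\geq (a_j+1)+a_i$ for $i<j$. For $i>j$ we have $a_i>a_j$, so (\ref{eqw}) gives $\ord(v,e_i)\geq a_j+1$. Thus $(a_1,\dots,a_{j-1},a_j+1,\dots,a_j+1)$ is admissible for the new basis. This contradicts the maximality of $\GK(L)$.

For the last assertion, a vector of this space orthogonal to $e_1,\dots,e_l$ has $q(v)=(v,v)/2=0$, so it must be zero.
\end{proof}

\subsection{Independence of the complement}
For the rest of this section, assume that $a_n\geq1$. Let $M$ and $N$ be as in (\ref{eqMN}), and put $l=n-d$ and $s=a_n$. By Lemma \ref{lemopt}, $M$ is nondegenerate. The complements of $N$ in $L$ are the lattices $M_x=\{u+xu:u\in M\}$ with $x\in\Hom(M,N)$.

\begin{Prop}\label{propkey}
For all $r\geq1$ and $k\geq l$, the number $\alpha_r(M_x;k)$ is independent of $x$.
\end{Prop}

\begin{proof}
We may assume that $l\geq1$. Identify $M$ with the module $\oo^l$ of column vectors, and $M_x$ with $\oo^l$ carrying the form $g_x(u)=q(u+xu)$. Since $w(e_i+xe_i)=a_i$, the basis $(e_1+xe_1,\dots,e_l+xe_l,e_{l+1},\dots,e_n)$ is again optimal by (\ref{eqw}). So every $g_x$ satisfies (\ref{eqw}) and Lemma \ref{lemopt} on $F^l$, with the same function $w$. As $a_h\leq s-1$ for $h\leq l$, the coordinates of any $v\in F^l$ satisfy
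\begin{equation}\label{eqcoord}
2\ord v_h\geq w(v)-s+1.
\end{equation}

\textit{Step 1: the exponential sum.} Let $\psi$ be an additive character of $F$ that is trivial on $\oo$ but not on $\pi^{-1}\oo$. For a form $g(u)=\sum_{i\leq j}g_{ij}u_iu_j$ and a symmetric matrix $R$, put $\langle g,R\rangle=\sum_{i\leq j}g_{ij}R_{ij}$. Through $\psi$, this pairing makes $\cR=\pi^{-r}\Sym_l(\oo)/\Sym_l(\oo)$ the dual group of $Q(M)/\pi^rQ(M)$.

The form $q_k\circ\phi$ is a sum of $k$ independent products $(\tp\xi u)(\tp\eta u)$ with $\xi,\eta\in\oo^l$. Such a product pairs with $R$ to give $\tp\xi R\eta$, and the mean of $\psi(-\tp\xi R\eta)$ is
\[
\mu(R)=\vol\{\eta\in\oo^l: R\eta\in\oo^l\}.
\]
Orthogonality of characters therefore gives
\begin{equation}\label{eqsum}
\alpha_r(M_x;k)=\sum_{R\in\cR}\psi(\langle g_x,R\rangle)\,\mu(R)^k.
\end{equation}
Multiplying $R$ on either side by an element of $\GL_l(\oo)$ does not change $\mu(R)$.

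Call $R$ \emph{small} if each of its columns has weight at least $-s-1$. This depends only on the image of $R$ in $\cR$, because $w\geq0$ on $\oo^l$.

\textit{Step 2: the small terms do not depend on $x$.} From $g_x(u)-g_0(u)=(u,xu)+q(xu)$ we get
\[
\langle g_x-g_0,R\rangle=\sum_{j\leq l}(Re_j,xe_j)+\langle q\circ x,R\rangle .
\]
Let $R$ be small. By (\ref{eqw}), $2\ord(Re_j,xe_j)\geq(-s-1)+s=-1$, so $(Re_j,xe_j)\in\oo$. The entries of $R$ lie in $\pi^{-s}\oo$ by (\ref{eqcoord}), while $q\circ x\in\pi^sQ(M)$. Hence $\langle g_x-g_0,R\rangle\in\oo$.

\textit{Step 3: the other terms cancel.} Fix $g=g_x$. In this step $(\,\cdot\,,\cdot\,)$ is the bilinear form of $g$, so that
\[
\langle g,v\tp v\rangle=g(v),\qquad \langle g,u\tp v+v\tp u\rangle=(u,v).
\]
If $R$ is not small, the least weight $t$ of its columns satisfies
\[
t\leq -s-2.
\]
Declare $R'$ equivalent to $R$ if every column of $R'-R$ has weight greater than $t$. Equivalent matrices have the same $t$, so this partitions the non-small elements of $\cR$ into classes. For each class $C$ we will construct a permutation $T$ of $C$ that preserves $\mu$ and multiplies $\psi(\langle g,R\rangle)$ by a constant $\zeta\neq1$. The contribution of $C$ to (\ref{eqsum}) is then zero, and the proposition follows.

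Fix $j$ such that the column $v=Re_j$ has weight $t$ for $R\in C$. As $R$ varies in $C$, this column changes only by vectors of weight greater than $t$. By (\ref{eqw}) and Lemma \ref{lemopt}, one of the following two cases holds throughout $C$.

\textit{Case 1: $\ord g(v)=t$.} Choose $c\in F$ of order $-t-1$ with $\zeta=\psi(c\,g(v))\neq1$. By (\ref{eqw}), $\zeta$ is constant on $C$. Put
\[
T(R)=R+c\,v\tp v=(1+c\,v\tp e_j)R.
\]
By (\ref{eqcoord}), $2\ord(cv_h)\geq-t-s-1>0$, so $cv\in\pi\oo^l$. Hence $1+c\,v\tp e_j\in\GL_l(\oo)$, and each column of $R$ changes by an element of $\pi\oo v$. If $R'$ is another matrix of the class and $v'=R'e_j$, then
\[
T(R)-T(R')=(R-R')+(cv)\tp(v-v')+(v-v')\tp(cv'),
\]
which is integral if and only if $R-R'$ is. Thus $T$ is a well-defined injection of the finite set $C$ into itself. It preserves $\mu$, and it adds $c\,g(v)$ to $\langle g,R\rangle$.

\textit{Case 2: $2\ord(v,e_i)=t+a_i$ for a fixed $i\leq l$.} Choose $c\in F$ with $2\ord c=-t-a_i-2$ and $\zeta=\psi(c\,(v,e_i))\neq1$. Again $\zeta$ is constant on $C$. Since $a_i<s$, we have $c\in\pi\oo$, so $U=1+c\,e_i\tp e_j\in\GL_l(\oo)$. Therefore
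\[
T(R)=UR\tp U=R+c\,(e_i\tp v+v\tp e_i)+c^2v_j\,e_i\tp e_i
\]
is a permutation of $\cR$ preserving $\mu$. Each column changes by an $\oo$-linear combination of $cv$ and the vectors $cv_he_i$. We have $w(cv)>t$ and, by (\ref{eqcoord}),
\[
w(cv_he_i)\geq(-t-a_i-2)+(t-s+1)+a_i=-s-1>t.
\]
So $T$ preserves $C$. It adds $c\,(v,e_i)+c^2v_j\,g(e_i)$ to $\langle g,R\rangle$. The second term lies in $\oo$, because
\[
2\ord\bigl(c^2v_j\,g(e_i)\bigr)\geq2(-t-a_i-2)+(t-s+1)+2a_i=-t-s-3\geq-1.\qedhere
\]
\end{proof}

\subsection{The inductive formula}

\begin{Thm}\label{thmind}
We have
\[
\sum_{m=0}^{d}(-1)^mf^{m(m-1)/2}(f^{n+1}X^2)^m\sum_{L'\in\cG_{L,d,m}}\cF_{L'}(X)
=\cF_M(f^dX)\prod_{i=0}^{d-1}(1-f^iX)(1+f^{i+1}X).
\]
\end{Thm}

The term $m=0$ is $\cF_L(X)$, and the product equals $(1-X)(1-f^dX)^{-1}\prod_{i=1}^d(1-f^{2i}X^2)$. So this is the formula of Theorem \ref{main2}.

\begin{proof}
Both sides are polynomials, so it suffices to treat $X=f^{-k}$ with $k\geq n$. We will show that both then equal $\alpha_r(L,N;k)$ for large $r$.

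Expand the left side by (\ref{eqcount}), which is also valid for a non-integral lattice, the sum being empty. Let $L''\supseteq L$ be integral, and let $j$ be the dimension of $(L''\cap L^{(d,n)})/L$ over $\oo/\pi\oo$. The number of $L'\in\cG_{L,d,m}$ contained in $L''$ is the Gaussian binomial coefficient $\binom{j}{m}_f$. So the term $(f^{n+1}X^2)^{[L'':L]}P_{L''}(X)$ occurs with coefficient
\[
\sum_{m=0}^{j}(-1)^mf^{m(m-1)/2}\binom{j}{m}_f=\prod_{i=0}^{j-1}(1-f^i),
\]
by the Gaussian binomial theorem. This is $1$ if $j=0$, and $0$ otherwise. The condition $j=0$ means $L''\cap\pi^{-1}N=N$, that is, $L''\cap FN=N$. By (\ref{eqcountN}), the left side is $\alpha_r(L,N;k)$.

On the other hand, $q(N)\subseteq\pi\oo$ because $s\geq 1$. We may therefore apply Lemma \ref{lemelim} $d$ times, each time removing a primitive vector from what remains of $N$. This expresses $\alpha_r(L,N;k)$ as $\prod_{i=0}^{d-1}(1-f^iX)(1+f^{i+1}X)$ times an average of the numbers $\alpha_r(M_x;k-d)$ over complements $M_x$ of $N$. By Proposition \ref{propkey} they all equal $\alpha_r(M;k-d)$, which is $\cF_M(f^dX)$ for large $r$.
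\end{proof}

Lemma \ref{lemopt} also settles the conjecture of Cho and Yamauchi.

\begin{Prop}[{\cite[Conjecture 4.4]{CY}}]\label{propconj}
Let $M'\supseteq M$ be an integral lattice in $FM$. Then $M'\oplus N$ is integral and has the same type as $M'$.
\end{Prop}

\begin{proof}
Let $v\in M'$ be nonzero. Since $q(v)\in\oo$ and $(v,e_i)\in\oo$ for $i\leq l$, Lemma \ref{lemopt} gives $w(v)\geq-a_l>-s$. By (\ref{eqw}), $(v,N)\subseteq\pi\oo$. Also $q(N)\subseteq\pi\oo$. Hence $M'\oplus N$ is integral, and $\bar N$ lies in the radical of its reduction.
\end{proof}

\section{On the Gross-Keating invariants}\label{secgk}
It remains to prove the assertions about Gross-Keating invariants in Theorems \ref{main1} and \ref{main2}. They follow from \cite[Theorems 0.1 and 0.3, Lemma 1.2]{IK1}, but Lemma \ref{lemopt} gives a shorter route. We use one classical fact \cite[Section 1]{GI}: any two ultrametric norms on a finite-dimensional $F$-vector space have a common \emph{splitting basis}, that is, a basis $(u_i)$ for which both satisfy $\|\sum_i v_iu_i\|=\max_i\|v_iu_i\|$.

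Let $V$ be a quadratic space. A \emph{weight function} on $V$ is a function $w(\sum_i v_iu_i)=\min_i(2\ord v_i+b_i)$, for some basis $(u_i)$ and integers $b_i$, that satisfies (\ref{eqw}). A basis with an admissible sequence defines one. We call $w$ \emph{regular} if for each $v\neq0$, either $\ord q(v)=w(v)$, or $2\ord(u,v)=w(u)+w(v)$ for some $u\neq0$.

The function $f^{-w/2}$ is a norm. For a splitting basis $(u_i)$ of it, put
\[
|w|=\sum_iw(u_i)-2\ord\det(u_1,u_2,\dots),
\]
where determinants are taken in a fixed basis of $V$. This does not depend on the splitting basis. Indeed, if $u_j'=\sum_ic_{ij}u_i$ is another one, then $2\ord c_{ij}\geq w(u_j')-w(u_i)$. So $2\ord\det(c_{ij})\geq\sum_jw(u_j')-\sum_iw(u_i)$, and equality follows by symmetry.

\begin{Lem}\label{lemnorm}
\begin{enumerate}
\item If $w$ and $w'$ are weight functions on $V$ and $w$ is regular, then $|w'|\leq|w|$.
\item If $\underline b$ is admissible for a basis of a lattice $\Lambda$, and $\Lambda_1\subseteq\Lambda$ is nondegenerate of rank $m$, then $\underline b^{(m)}$ is admissible for some basis of $\Lambda_1$.
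\end{enumerate}
\end{Lem}

\begin{proof}
(1) Take a common splitting basis $(u_i)$ and put $t_i=w'(u_i)-w(u_i)$. We claim that $\#\{i:t_i\geq c\}\leq\#\{j:t_j\leq-c\}$ for every integer $c\geq1$. Otherwise, some $v\neq0$ in the span of the $u_i$ with $t_i\geq c$ is orthogonal to all $u_j$ with $t_j\leq-c$. We have $w'(v)\geq w(v)+c$. Then (\ref{eqw}) for $w'$ gives $\ord q(v)>w(v)$, and $2\ord(u_j,v)>w(u_j)+w(v)$ for the remaining $j$. This contradicts regularity. Summing the claim over $c$ gives $|w'|-|w|=\sum_it_i\leq0$.

(2) Let $w$ be the weight function defined by $\underline b$ and the given basis. Apply the classical fact to the restriction of $f^{-w/2}$ to $F\Lambda_1$ and the sup norm of a basis of $\Lambda_1$. After rescaling, we get a basis $(u_1,\dots,u_m)$ of $\Lambda_1$ that splits this restriction; order it by increasing weight. Some primitive vector $v$ of $\oo u_1+\dots+\oo u_i$ has its first $i-1$ coordinates in $\Lambda$ equal to zero. Hence $b_i\leq w(v)\leq w(u_i)$, and (\ref{eqw}) gives the assertion.
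\end{proof}

\begin{Prop}\label{propgk}
Let $(e_i)$ be an optimal basis of $L$ and let $\underline a=\GK(L)$. Let $L'\supseteq L$ be an integral lattice in $FL$.
\begin{enumerate}
\item $|\GK(L')|=|\GK(L)|-2[L':L]$ and $\GK(L)\succeq\GK(L')$.
\item $[L':L]\leq|\GK(L)|/2$ and $a(L')\geq n_0$.
\item If $a_l<a_{l+1}$, then $L_l=\oo e_1+\dots+\oo e_l$ has $\GK(L_l)=\underline a^{(l)}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Optimal bases of $L$ and $L'$ define weight functions $w$ and $w'$, both regular by Lemma \ref{lemopt}. So $|w|=|w'|$ by Lemma \ref{lemnorm}(1), which is the first assertion. The second is Lemma \ref{lemnorm}(2).

(2) The first inequality follows from (1). The $e_i$ with $a_i>0$ reduce into $\Rad\bar L$, and the reductions of the others span a space with zero radical, by Lemma \ref{lemopt} with $l=n_0$. Thus $a(L)=n_0$. Likewise $a(L')$ is the number of zeros in $\GK(L')$, which is at least $n_0$ by (1).

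(3) Clearly $\underline b=\GK(L_l)\succeq\underline a^{(l)}$. Suppose that the two sequences first differ at $j$, and let $m\leq l$ be the last index with $a_m=a_j$. Then $|\underline b^{(m)}|>|\underline a^{(m)}|$. By Lemma \ref{lemnorm}(2), $\underline b^{(m)}$ is admissible for a basis of $L_m$. Since $w$ is regular on $FL_m$ by Lemma \ref{lemopt}, this contradicts Lemma \ref{lemnorm}(1).
\end{proof}

Part (2) gives the range of summation in Theorem \ref{main1}. Parts (1) and (3) give the last sentence of Theorem \ref{main2}, where the inequality is strict because the two sums differ. This completes the proofs of both theorems.

\end{document}
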